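\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cl}{\mathrm{cl}_M}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\relu}{\mathrm{ReLU}}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}}

\title{Learning Deep Lipschitz Networks with Distribution Shift:\\
Width-Free Algorithms with Near-Optimal Running Time}
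\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give algorithms for learning constant-depth neural networks with arbitrary Lipschitz activations under distribution shift, in time that does not depend on the width. The model is Testable Learning with Distribution Shift (TDS learning): the test marginal is arbitrary, and the learner may reject if it differs from the training marginal. For path norm $\Lambda$ and excess error $\eps$, the running time is $\poly(d)\cdot2^{\tilde O(\Lambda/\eps)}$ for every training distribution on the unit ball, and $d^{\tilde O(\Lambda^2/\eps^2)}$ for every subgaussian one. Earlier TDS algorithms for these networks were exponential in the width, and on the ball they also needed hypercontractivity. The first bound is new even without shift, where width-free algorithms for depth $t$ had $\eps^{-(t-1)}$ in the exponent.

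Both exponents are optimal up to logarithmic factors if Continuous LWE is exponentially hard. Under the same assumption, the path norm cannot be replaced by the product of the spectral norms, although that product suffices for Gaussian learning without shift. The algorithms rest on a polynomial approximation theorem in which the cost $1/\eps$ is paid once for the whole network, instead of once per layer. We prove it by rewriting the network as a single well-conditioned linear system.
\end{abstract}

\section{Introduction}

A predictor that is trained on one distribution and used on another comes with no guarantee unless something is known about the shift. In TDS learning \cite{KSV24}, the learner must obtain this knowledge itself. It inspects unlabeled test data, and then either rejects or certifies its test error. Chandrasekaran, Klivans, Lee and Stavropoulos \cite{CKLS25} brought this model to regression and gave the first algorithms for neural networks.

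For ReLU and other Lipschitz activations, their running times are exponential in the width of the first layer. A related obstacle is older and has nothing to do with shift. The kernel method of \cite{GKKT17} avoids the width, but each hidden layer multiplies the exponent of its running time by $1/\eps$. This leaves two basic questions. Is a wide and deep network harder to learn than a single neuron of the same norm? And how much does it cost to certify the result under shift?

We answer both questions for constant depth. When size is measured by the path norm, width is free, and depth and certification together cost only polylogarithmic factors in the exponent. When size is measured by spectral norms, certification can be exponentially more expensive than learning.

\hd{Regression Setting.} For a distribution $\D$ on $\R^d\times\R$, write $\D_x$ for its marginal on $\R^d$ and $\Ls_\D(h)=(\E_\D(y-h(x))^2)^{1/2}$. Given a class $\F$, a training distribution $\D$ and a test distribution $\D'$, let
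\[
\opt=\inf_{f\in\F}\Ls_\D(f),\qquad \lambda=\inf_{f\in\F}\bigl(\Ls_\D(f)+\Ls_{\D'}(f)\bigr).
\]
Throughout, training and test labels lie in $[-M,M]$. Some restriction on the test labels is unavoidable \cite{CKLS25}.

\begin{definition}[TDS Regression \cite{KSV24,CKLS25}]
A TDS learner for $\F$ draws labeled examples from $\D$ and unlabeled examples from $\D'_x$. It then rejects, or accepts with a hypothesis $h$.
\begin{enumerate}
\item (Soundness) The probability that it accepts and $\Ls_{\D'}(h)>\opt+\lambda+\eps$ is at most $\delta$.
\item (Completeness) When $\D'_x=\D_x$, the probability that it rejects is at most $\delta$.
\end{enumerate}
\end{definition}

\subsection{Our Results}

A network of depth $t\ge2$ computes $f=f_t:\R^d\to\R$, where
\[
f_1(x)=W^{(1)}x+b^{(1)},\qquad f_i(x)=W^{(i)}\sigma^{(i-1)}(f_{i-1}(x))+b^{(i)}.
\]
Each $\sigma^{(i)}$ acts coordinatewise. Every neuron may have its own unknown $1$-Lipschitz activation, and other Lipschitz constants can be absorbed into the weights. The \emph{path norm} (cf.\ \cite{NTS15}) is the number $|W^{(t)}|\cdots|W^{(2)}|\,\rho$, where absolute values are entrywise and $\rho$ lists the Euclidean norms of the rows of $W^{(1)}$. It is at most the product of the Frobenius norms of the layers. It is also at most $\max_j\rho_j$ times the product, over the later layers, of the largest $\ell_1$ norm of a row. Thus the norm constraints of \cite{ZLJ16,GKKT17,CKLS25} all bound it.

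Let $\F(t,\Lambda,M)$ be the class of depth-$t$ networks, of any width, with path norm at most $\Lambda$ and $|f(0)|\le M$. We take $\Lambda,M\ge1$, $d\ge2$ and $\eps,\delta\in(0,1/2]$.

\begin{theorem}[Bounded Marginals]\label{thm:bounded}
If $\D_x$ is supported on the unit ball, then $\F(t,\Lambda,M)$ has a TDS learner running in time
\[
\poly\bigl(d,M,\log(1/\delta)\bigr)\cdot\exp\Bigl(\frac\Lambda\eps\cdot O\Bigl(\log\frac{t\Lambda}\eps\Bigr)^{t}\Bigr).
\]
Without shift, error $\opt+\eps$ is achievable in the same time.
\end{theorem}

\begin{theorem}[Unbounded Marginals]\label{thm:unbounded}
Fix $t$ and $\gamma\in(0,1]$. If $\D_x$ is $\gamma$-strictly subexponential (Section~\ref{sec:prelim}), then $\F(t,\Lambda,M)$ has a TDS learner running in time
\[
\poly(M)\cdot\bigl(d\log_2(1/\delta)\bigr)^{\tilde O((\Lambda/\eps)^{1+1/\gamma})}.
\]
\end{theorem}

The case $\gamma=1$ is that of subgaussian marginals. In particular, for constant $t$, $\Lambda$ and $\eps$, networks of any width are TDS learnable in polynomial time.

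\begin{theorem}[Lower Bounds]\label{thm:lower}
Suppose that Continuous LWE in dimension $n$ requires time $2^{\Omega(n)}$ (Appendix~\ref{app:lower}). Let $t=2$, $M=1$, $\eps=1/4$ and $\delta=1/10$.
\begin{enumerate}
\item[(a)] For marginals on the unit ball in dimension $\Theta(\Lambda)$, TDS learning $\F(2,\Lambda,1)$ takes time $2^{\Omega(\Lambda)}$. One hidden neuron suffices for this bound.
\item[(b)] For the standard Gaussian marginal in dimension $\Theta(\Lambda^4)$, it takes time $2^{\Omega(\Lambda^2)}$. This holds even for networks of width $k=\Theta(\Lambda^2)$ whose two weight matrices have spectral norm at most $1$.
\end{enumerate}
\end{theorem}

Rescaling the labels gives the same bounds for smaller $\eps$, with $\Lambda/\eps$ in place of $\Lambda$. The networks in part (b) are $1$-Lipschitz. By the Gaussian Poincar\'e inequality they have $L_2$ approximators of degree $O(1/\eps^2)$, so without shift they are agnostically learnable in time $d^{O(1/\eps^2)}$. At constant accuracy, learning them is therefore polynomial, while TDS learning them is exponential in the width.

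\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}
\hline
 & Runtime (Bounded) & Runtime (Subgaussian)\\
\hline\hline
\cite{GKKT17} (ReLU, no shift) & $\poly(d)\,2^{O(\eps^{-(t-1)})}$ for constant norms & ---\\
\hline
\cite{CKLS25} & $\poly(d)\,2^{\tilde O(k^{3/2}\Lambda/\eps)}$ if hypercontractive & $d^{\poly(k\Lambda/\eps)}$\\
\hline
This work & $\poly(d)\,2^{\tilde O(\Lambda/\eps)}$ & $d^{\tilde O(\Lambda^2/\eps^2)}$\\
\hline
Conditional lower bound & $2^{\Omega(\Lambda/\eps)}$ & $2^{\Omega(\Lambda^2/\eps^2)}$\\
\hline
\end{tabular}
\caption{Lipschitz networks of constant depth $t$ with $k$ neurons in the first layer, for constant $M$ and $\delta$. In the row for \cite{CKLS25}, $\Lambda$ stands for their product of layer norms, which is at least the path norm. The lower bounds hold with $d=\poly(\Lambda/\eps)$.}
\end{table}

Two limitations should be noted. First, our lower bounds use an oscillating activation, so they do not determine the best exponent for the ReLU alone. Second, the logarithm in Theorem~\ref{thm:bounded} is raised to the power $t$. For bias-free ReLU networks on the ball, a different algorithm has an exponent that is nearly linear in the depth, at the price of a worse dependence on $\eps$ (Theorem~\ref{thm:deep}).

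\subsection{Our Techniques}

\hd{Networks as Linear Systems.} The usual way to approximate a network is to replace each activation by a polynomial of degree about $1/\eps$. The degrees then multiply across layers. We replace each activation by a \emph{rational} function instead, and postpone polynomial approximation to the very end. Rational operations preserve the form
\[
g(x)=c^*X(x)\bigl(I+AX(x)\bigr)^{-1}b,
\]
where $X(x)$ is a diagonal matrix of first-layer linear forms. Sums correspond to direct sums, and applying $z\mapsto1/(z-\zeta)$ corresponds to a rank-one update of $A$. The matrices are huge, but their dimension never enters our bounds.

\hd{Controlling the Condition Number.} A pole at distance $\eps$ from the real line \emph{adds} about $1/\eps$ to the condition number of this system. The only quantity that multiplies across layers is a factor $O(\log(1/\eps))$, one unit for each scale at which the activation can oscillate. The whole network thus has condition number $\tilde O(1/\eps)$ after preconditioning. One Chebyshev iteration then gives a polynomial of degree $\ell=\tilde O(1/\eps)$. This polynomial is built from products of contractions, which bounds both its kernel norm and its growth outside the region of approximation (Theorem~\ref{thm:approx}).

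\hd{Certifying the Test Error.} The spectral test of \cite{CKLS25} compares covariances up to relative error, and this is why it needs hypercontractivity. All polynomials in our analysis have bounded kernel norm, so an additive comparison of kernel means is enough. For unbounded marginals, we also dominate the squared approximation error by a polynomial. Averaging over random narrow subnetworks makes the degree of that polynomial independent of the width.

\subsection{Related Work}

\hd{Learning with Distribution Shift.} TDS learning was introduced in \cite{KSV24}, which also introduced the use of $L_2$ sandwiching polynomials in this model. Assumption~\ref{ass:main} is a kernel version of that notion. Recent work on classification weakens the sandwiching requirement \cite{CGKSV26}, studies other error benchmarks \cite{Sta26}, and proves hardness both without distributional assumptions \cite{KPSV26} and, for statistical queries, under the Gaussian \cite{DIKM26}. For neural network regression, the closest work is \cite{CKLS25}. Our test statistic is the maximum mean discrepancy of \cite{GBRSS12}.

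\hd{Efficient Learning of Neural Networks.} The kernel approach was developed in \cite{SSS11,ZLJ16,GKKT17}. It treats deep networks by composing approximators layer by layer. Goel and Klivans \cite{GK19} handle a second nonlinear layer when it is one monotone unit and the network is the conditional mean of the label. Other results concern random weights \cite{DSV23}, or one hidden layer under broad tail conditions \cite{KW25}. For one hidden layer on the ball, \cite{GKKT17} already achieves an exponent linear in $1/\eps$, so our improvement without shift begins at $t=3$.

\hd{Realizations and Quantum Algorithms.} Representing rational functions by linear systems is classical in control theory and noncommutative algebra; see \cite{HMV06}. The quantity bounded in Lemma~\ref{lem:rational} comes from the theory of operator Lipschitz functions \cite{ABF90}. Evaluating a formula through a resolvent is the idea behind the quantum algorithm for NAND trees \cite{FGG08}. The closest precedent we know for our degree bound is also quantum. Nested averages with Lipschitz nonlinearities can be estimated with $\tilde O(1/\eps)$ quantum queries \cite{BHSW25,SWB26}, and query algorithms yield low-degree polynomials \cite{BBCMW01}. Our proof is direct and uses none of these results.

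\section{Preliminaries}\label{sec:prelim}

We write $\|h\|_\D=(\E_{\D_x}h^2)^{1/2}$. A sample $S$ used as a subscript denotes its empirical distribution. The map $\cl$ projects $\R$ onto $[-M,M]$. It is $1$-Lipschitz, and applying it to a hypothesis does not increase the loss.

\hd{Polynomials and kernels.} Let $\psi_\ell(x)=(x^{\otimes j})_{j=0}^\ell$. The associated kernel $K_\ell(x,x')=\sum_{j=0}^\ell(x\cdot x')^j$ can be evaluated in time $\poly(d,\ell)$. For a polynomial $p$ of degree at most $\ell$, let $\|p\|_K$ be the least Euclidean norm of a vector $v$ with $p=\langle v,\psi_\ell(\cdot)\rangle$. Then $\|(w\cdot x)^j\|_K\le\|w\|^j$, and $\|p(\cdot/R)\|_K\le\|p\|_K$ for $R\ge1$. If $p,p'$ have degree at most $\ell$, each homogeneous part of $pp'$ is a sum of at most $\ell+1$ products. By Cauchy--Schwarz,
\begin{equation}\label{eq:product}
\|pp'\|_K\le\sqrt{\ell+1}\,\|p\|_K\|p'\|_K.
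\end{equation}

\hd{Normalized networks.} Let $\N_1=\{x\mapsto w\cdot x:\|w\|\le1\}$. Let $\N_{i+1}$ consist of the finite convex combinations $\sum_ja_j\sigma_j(g_j)$, where $g_j\in\N_i$ and each $\sigma_j$ is $1$-Lipschitz with $\sigma_j(0)=0$. The vectors $w_1,\dots,w_k$ at the bottom of such an expression for $g$ are its \emph{first-layer vectors}. By induction, $|g(x)|\le\max_j|w_j\cdot x|$.

\begin{lemma}\label{lem:normal}
Every $f\in\F(t,\Lambda,M)$ equals $f(0)+\Lambda g$ for some $g\in\N_t$.
\end{lemma}
\begin{proof}
Let $z_\nu$ be the pre-activation of a neuron $\nu$ in layer $i$, and let $\Lambda_\nu$ be its path norm. Neurons with $\Lambda_\nu=0$ are constant and may be ignored. We claim that $z_\nu=z_\nu(0)+\Lambda_\nu g_\nu$ with $g_\nu\in\N_i$. This is clear for $i=1$. Given the claim for $\nu$, set
\[
\bar\sigma_\nu(s)=\bigl(\sigma_\nu(z_\nu(0)+\Lambda_\nu s)-\sigma_\nu(z_\nu(0))\bigr)/\Lambda_\nu .
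\]
A neuron $\nu'$ of the next layer satisfies $z_{\nu'}-z_{\nu'}(0)=\sum_\nu W_{\nu'\nu}\Lambda_\nu\bar\sigma_\nu(g_\nu)$ and $\Lambda_{\nu'}=\sum_\nu|W_{\nu'\nu}|\Lambda_\nu$. Signs, and any slack in the bound $\Lambda$, can be absorbed into the activations.
\end{proof}

\hd{Distributional Assumptions.} The marginal $\D_x$ is \emph{$\gamma$-strictly subexponential} if, for a known constant $C_0\ge1$, we have $(\E|w\cdot x|^q)^{1/q}\le C_0q^{1/(1+\gamma)}$ for all $\|w\|\le1$ and $q\ge1$. This is the moment form of the tail condition in \cite{CKLS25}. We use one concentration inequality, which follows from symmetrization and the Kahane--Khintchine inequality \cite{LT91}.

\begin{fact}\label{fact:mz}
For i.i.d.\ random vectors $Z_1,\dots,Z_m$ in a Hilbert space and $q\ge2$,
\[
\Bigl(\E\Bigl\|\frac1m\sum_iZ_i-\E Z_1\Bigr\|^q\Bigr)^{1/q}\le O\bigl(\sqrt{q/m}\bigr)\,\bigl(\E\|Z_1\|^q\bigr)^{1/q}.
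\]
\end{fact}

\section{Bounded Training Marginals}

We first give a general TDS learner. It is stated so that it also covers the unbounded case.

\subsection{TDS Regression via Kernel Means}

\begin{assumption}\label{ass:main}
The set $\X$ is the unit ball or $\R^d$, and it contains the support of $\D_x$. For some $\ell,B,H\ge1$ the following hold.
\begin{enumerate}
\item For each $f\in\F$ there are polynomials $p$ and $e$, of degrees at most $\ell$ and $2\ell$, such that
\[
\|p\|_K\le B,\qquad\|e\|_K\le B^2,\qquad(f-p)^2\le e\ \text{ on }\X,\qquad\E_{\D_x}e\le\eps^2 .
\]
\item For $q=2+\ln(1/\delta)$, we have $(\E_{\D_x}\|\psi_{2\ell}(x)\|^q)^{1/q}\le H$.
\end{enumerate}
\end{assumption}

\begin{theorem}[TDS Learning via Kernel Means]\label{thm:generic}
Under Assumption~\ref{ass:main}, Algorithm 1 is a TDS learner for $\F$ with excess error $11\eps$. Its running time is $\poly(d,\ell,B,H,M,1/\eps,\log(1/\delta))$.
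\end{theorem}

\begin{center}
\fbox{\begin{minipage}{0.94\linewidth}
\textbf{Algorithm 1: TDS Regression via Kernel Means}
\begin{enumerate}\itemsep0pt
\item Set $\Delta=\eps^2/(4(\ell+1)B^2)$. Let $m$ be a sufficiently large polynomial in $\ell,B,H,M,1/\eps,\log(1/\delta)$.
\item Draw $m$ labeled examples $S$ from $\D$ and $m$ unlabeled examples $S'$ from $\D'_x$.
\item Among polynomials $p$ of degree at most $\ell$ with $\|p\|_K\le B$, find $\hat p$ minimizing $\Ls_S(p)$ to within $\eps$.
\item Let $\mu_S=\E_S\psi_{2\ell}(x)$ and $\mu_{S'}=\E_{S'}\psi_{2\ell}(x)$. \textbf{Reject} if $S'\not\subseteq\X$ or $\|\mu_S-\mu_{S'}\|>\Delta$.
\item Otherwise \textbf{accept} and output $h=\cl\circ\hat p$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $f_\opt$ and $f^*$ attain $\opt$ and $\lambda$ to within $\eps$. Let $p_\opt$ and $(p^*,e^*)$ be the corresponding polynomials from Assumption~\ref{ass:main}, and let $\mu=\E_{\D_x}\psi_{2\ell}$. For $p\in\{p_\opt,p^*\}$ we have
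\[
(y-p(x))^2\le2M^2+2B^2\sqrt{\ell+1}\,\|\psi_{2\ell}(x)\|.
\]
By Fact~\ref{fact:mz} and Markov's inequality, with probability at least $1-\delta/2$,
\begin{equation}\label{eq:good}
\|\mu_S-\mu\|\le\Delta/2,\qquad\Ls_S(p)\le\Ls_\D(p)+\eps\quad\text{for }p\in\{p_\opt,p^*\}.
\end{equation}

\hd{Soundness.} Neither $h$ nor $f^*$ depends on $S'$. So Hoeffding's inequality gives, with probability at least $1-\delta/2$,
\[
\|h-\cl\circ f^*\|_{\D'}\le\|h-\cl\circ f^*\|_{S'}+\eps .
\]
Assume this and \eqref{eq:good}, and suppose that the algorithm accepts. Then
\[
\Ls_{\D'}(h)\le\Ls_{\D'}(f^*)+\|\hat p-p^*\|_{S'}+\|p^*-f^*\|_{S'}+\eps .
\]
Since $S'\subseteq\X$, we have
\[
\|p^*-f^*\|_{S'}^2\le\E_{S'}e^*\le\eps^2+B^2\|\mu_{S'}-\mu\|\le2\eps^2 .
\]
By \eqref{eq:product}, $\|(\hat p-p^*)^2\|_K\le4\sqrt{\ell+1}\,B^2$. The test therefore gives $\|\hat p-p^*\|_{S'}\le\|\hat p-p^*\|_S+\eps$. Finally, by \eqref{eq:good} and the choice of $\hat p$,
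\[
\|\hat p-p^*\|_S\le\Ls_S(\hat p)+\Ls_S(p^*)\le\Ls_S(p_\opt)+\Ls_S(p^*)+\eps\le\Ls_\D(f_\opt)+\Ls_\D(f^*)+5\eps .
\]
Adding these bounds gives $\Ls_{\D'}(h)\le\opt+\lambda+11\eps$.

\hd{Completeness.} If $\D'_x=\D_x$, then $S'\subseteq\X$ almost surely. With probability at least $1-\delta$, both $\mu_S$ and $\mu_{S'}$ are within $\Delta/2$ of $\mu$, and the algorithm accepts.

\hd{Efficient Implementation.} The quantity $\|\mu_S-\mu_{S'}\|^2$ is a linear combination of $O(m^2)$ values of $K_{2\ell}$. In Step 3 we may restrict to the span of the functions $K_\ell(x,\cdot)$ with $x\in S$. This leaves a convex program in $m$ variables.
\end{proof}

\begin{remark}\label{rem:agnostic}
The squared loss $\Ls_S(p)^2$ is a linear function of $\E_Sy^2$, $\E_S[y\psi_\ell]$ and $\mu_S$, with coefficients of norm $\poly(B,\ell)$ when $\|p\|_K\le B$. All three averages concentrate by Fact~\ref{fact:mz}. Hence the loss converges uniformly over such $p$, and Step 3 alone gives $\Ls_\D(h)\le\opt+O(\eps)$.
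\end{remark}

\subsection{Applications}

The following is our main technical result. We prove it in Appendix~\ref{app:approx}.

\begin{theorem}[Polynomial Approximation of Deep Networks]\label{thm:approx}
There is an absolute constant $C$ such that the following holds. Let $t\ge2$, let $\alpha\in(0,1/2]$, and set
\begin{equation}\label{eq:degree}
\ell=\Bigl\lceil\frac1\alpha\Bigl(C\log\frac t\alpha\Bigr)^t\Bigr\rceil .
\end{equation}
Let $g\in\N_t$ have first-layer vectors $w_1,\dots,w_k$, and write $Z(x)=\max_j|w_j\cdot x|$. Then there is a real polynomial $P$ of degree at most $\ell$ such that
\begin{enumerate}
\item $|g(x)-P(x)|\le\alpha$ whenever $Z(x)\le1$;
\item $|P(x)|\le(12\max\{1,Z(x)\})^\ell$ for all $x\in\R^d$;
\item $\|P\|_K\le12^\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Write $f=f(0)+\Lambda g$ by Lemma~\ref{lem:normal}, and apply Theorem~\ref{thm:approx} with $\alpha=\eps/\Lambda$. On the unit ball $Z(x)\le1$. So Assumption~\ref{ass:main} holds with
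\[
p=f(0)+\Lambda P,\qquad e=\eps^2,\qquad B=M+12^\ell\Lambda,\qquad H=\sqrt{2\ell+1}.
\]
Now apply Theorem~\ref{thm:generic} and Remark~\ref{rem:agnostic}, and rescale $\eps$ by a constant.
\end{proof}

\subsection{ReLU Networks of Large Depth}

For large $t$, the following elementary algorithm is faster. It uses the fact that, on a small sample, a layer has few essentially different neurons.

\begin{theorem}\label{thm:deep}
Let $\Lambda\le M$ and $\delta=1/10$, and suppose that $\D_x$ is supported on the unit ball. Bias-free ReLU networks of depth $t$ and path norm at most $\Lambda$ have a TDS learner that uses $m=O(tM^4/\eps^4)$ examples and runs in time $\poly(d)\cdot(tM/\eps)^{O(m)}$.
\end{theorem}
\begin{proof}
By homogeneity the class is $\F=\Lambda\mathcal R_t$, where $\mathcal R_1=\N_1$ and $\mathcal R_{i+1}$ is the convex hull of $\{\pm\relu\circ g:g\in\mathcal R_i\}$.

We first bound the Rademacher complexity, following \cite{GRS18}. Fix $x_1,\dots,x_m$ in the ball. For independent random signs $\xi_j$, let $U_i=\sup_{g\in\mathcal R_i}\sum_j\xi_jg(x_j)$. The contraction principle \cite{LT91} gives $\E e^{sU_{i+1}}\le2\,\E e^{sU_i}$ for $s>0$. Bounded differences give $\E e^{sU_1}\le e^{s\sqrt m+s^2m/2}$. Taking $s=\sqrt{t/m}$ yields $\E U_t=O(\sqrt{tm})$. Hence, for samples $S,S'$ of size $m$, the following holds with probability $0.99$, uniformly over $f,f'\in\F$. The empirical mean of $(y-f)^2$ on $S$, and those of $(f-f')^2\mathbf 1\{\|x\|\le1\}$ on $S$ and on $S'$, are within $\eps^2/4$ of their expectations.

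The algorithm rejects if $S'$ leaves the ball. Otherwise it builds finite sets $\mathcal C_i\subseteq\mathcal R_i$, identifying a function with its $2m$ values on $S$ and $S'$ and using the maximum norm. Let $\eta=\eps/(2t\Lambda)$. Let $\mathcal H_1=\mathcal R_1$, and let $\mathcal H_{i+1}$ be the convex hull of $\{\pm\relu\circ g:g\in\mathcal C_i\}$. For each point of the grid $(\eta\mathbb Z\cap[-2,2])^{2m}$ that is within $\eta/2$ of $\mathcal H_i$, convex programming finds an element of $\mathcal H_i$ within $\eta$ of that point. Put it in $\mathcal C_i$. The ReLU and convex combinations are nonexpansive, so by induction $\mathcal C_i$ is a $2i\eta$-net of $\mathcal R_i$. Thus $\Lambda\mathcal C_t$ is an $\eps$-net of $\F$, and it is computed within the stated time.

Let $\hat f$ minimize $\Ls_S$ over this net. Accept, with output $\cl\circ\hat f$, if $\|\hat f-f\|_{S'}^2\le\|\hat f-f\|_S^2+\eps^2$ for all $f$ in the net. Completeness follows from uniform convergence.

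For soundness, we may assume that $\D'_x$ has mass at most $\eps^2/M^2$ outside the ball, since otherwise the algorithm rejects with probability $0.99$. Let $f^*$ attain $\lambda$ to within $\eps$. Upon acceptance,
\[
\|\cl\circ\hat f-\cl\circ f^*\|_{\D'}\le\|\hat f-f^*\|_{S'}+O(\eps)\le\|\hat f-f^*\|_S+O(\eps)\le\opt+\Ls_\D(f^*)+O(\eps).
\]
Add $\Ls_{\D'}(f^*)$ and rescale $\eps$.
\end{proof}

\section{Unbounded Distributions}

Theorem~\ref{thm:approx} is accurate only where all first-layer forms are small. A union bound over these forms would bring back the width. We avoid it by sampling narrow subnetworks.

\subsection{Additional Preliminaries}

The next lemma is a pointwise form of Maurey's sampling argument, which was applied to deep networks in \cite{BK18}.

\begin{lemma}\label{lem:sparse}
Let $g\in\N_t$ and let $s\ge1$ be an integer. There are a convex combination $Q_g$ of functions $(w\cdot x)^2$ with $\|w\|\le1$, and a finitely supported random $g'\in\N_t$ with at most $s^{t-1}$ first-layer vectors, such that for all $x$,
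\[
g(x)^2\le Q_g(x),\qquad\E_{g'}\bigl(g(x)-g'(x)\bigr)^2\le\frac{(t-1)^2}s\,Q_g(x).
\]
\end{lemma}
\begin{proof}
For $t=1$ take $Q_g=g^2$ and $g'=g$. For $g=\sum_ja_j\sigma_j(g_j)$, let $Q_g=\sum_ja_jQ_{g_j}$. The first inequality follows from Jensen's inequality.

Draw $J_1,\dots,J_s$ independently with law $(a_j)$. Let $g'=\frac1s\sum_i\sigma_{J_i}(g'_{J_i})$, where the $g'_j$ are given by induction, independently of the $J_i$. Fix $x$. The root mean square distance from $g$ to $\frac1s\sum_i\sigma_{J_i}(g_{J_i})$ is at most $(Q_g/s)^{1/2}$. The distance from this average to $g'$ is at most $(\sum_ja_j\E(g_j-g_j')^2)^{1/2}\le(t-2)(Q_g/s)^{1/2}$.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
We verify Assumption~\ref{ass:main} with $\X=\R^d$. Write $f=f(0)+\Lambda g$, and set $\eps_0=\eps/\Lambda$ and $s=\lceil24C_0^2t^2/\eps_0^2\rceil$. For a radius $R\ge1$, let $\alpha=\eps_0/(3R)$ and define $\ell$ by \eqref{eq:degree}. Since $\ell=\tilde O(R/\eps_0)$ and $\ell\ge1/\alpha$, we can choose $R=\tilde O(\eps_0^{-1/\gamma})$ so that
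\[
R\ge96\,C_0\,\ell^{1/(1+\gamma)}\qquad\text{and}\qquad s^{t-1}\le2^\ell .
\]
Then $\ell=\tilde O(\eps_0^{-1-1/\gamma})$.

Let $g'$ be as in Lemma~\ref{lem:sparse}, with first-layer vectors $w_j$. The function $x\mapsto g'(Rx)/R$ lies in $\N_t$ and has the same first-layer vectors. Let $P$ be its approximator from Theorem~\ref{thm:approx}, and set $P_{g'}(x)=R\,P(x/R)$. If $Z(x)\le R$, then $|g'-P_{g'}|\le R\alpha$. Otherwise $|g'|$ and $|P_{g'}|$ are both at most $R(12Z(x)/R)^\ell$. So on all of $\R^d$,
\[
(g'-P_{g'})^2\le R^2\alpha^2+4R^2\sum_j\Bigl(\frac{12\,w_j\cdot x}R\Bigr)^{2\ell}.
\]
Define $p=f(0)+\Lambda\,\E_{g'}P_{g'}$. By Jensen's inequality and Lemma~\ref{lem:sparse}, $(f-p)^2\le e$ everywhere, where
\[
e=\Lambda^2\Bigl(\frac{2t^2}s\,Q_g+2R^2\alpha^2+8R^2\,\E_{g'}\sum_j\Bigl(\frac{12\,w_j\cdot x}R\Bigr)^{2\ell}\Bigr).
\]
Each of the three terms in parentheses has expectation at most $\eps_0^2/3$ under $\D_x$. For the first, use $\E Q_g\le4C_0^2$. The second equals $2\eps_0^2/9$. In the third, there are at most $2^\ell$ summands, and each has expectation at most $16^{-\ell}$ by the choice of $R$. Since $R\le\eps_0\ell$ and $\ell\ge6$, the total is at most $8\eps_0^2\ell^28^{-\ell}\le\eps_0^2/3$. Hence $\E_{\D_x}e\le\eps^2$.

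Because $\Lambda,R\le\ell$, the norm bounds on $p$ and $e$ hold with $B=M+2^{O(\ell)}$. Finally, $(\E\|x\|^r)^{1/r}\le C_0r\sqrt d$ for $r\ge2$, so we may take $H=(d\ell q)^{O(\ell)}$. Theorem~\ref{thm:generic}, with $\eps$ rescaled, completes the proof.
\end{proof}

\begin{thebibliography}{CGKSV26}\small\itemsep0pt
\bibitem[ABF90]{ABF90} J. Arazy, T. Barton, Y. Friedman. Operator differentiable functions. \emph{Integral Equations Operator Theory}, 1990.
\bibitem[BBCMW01]{BBCMW01} R. Beals, H. Buhrman, R. Cleve, M. Mosca, R. de Wolf. Quantum lower bounds by polynomials. \emph{J. ACM}, 2001.
\bibitem[BHSW25]{BHSW25} J. Blanchet, Y. Hamoudi, M. Szegedy, G. Wang. Quantum speedup of non-linear Monte Carlo problems. Preprint, 2025.
\bibitem[BK18]{BK18} A. Barron, J. Klusowski. Approximation and estimation for high-dimensional deep learning networks. Preprint, 2018.
\bibitem[BRST21]{BRST21} J. Bruna, O. Regev, M. J. Song, Y. Tang. Continuous LWE. \emph{STOC}, 2021.
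\bibitem[CGKSV26]{CGKSV26} G. Chandrasekaran, G. Gkrinias, A. Klivans, K. Stavropoulos, A. Vasilyan. Iterative Chow filtering for learning with distribution shift. arXiv:2605.17251.
\bibitem[CKLS25]{CKLS25} G. Chandrasekaran, A. Klivans, L. L. Lee, K. Stavropoulos. Learning neural networks with distribution shift: efficiently certifiable guarantees. arXiv, February 2025.
\bibitem[DIKM26]{DIKM26} I. Diakonikolas, G. Iakovidis, D. Kane, M. Ma. Gaussian partitioning for reliable learning of multi-index models. arXiv:2611.05264.
\bibitem[DSV23]{DSV23} A. Daniely, N. Srebro, G. Vardi. Most neural networks are almost learnable. arXiv:2305.16508.
\bibitem[FGG08]{FGG08} E. Farhi, J. Goldstone, S. Gutmann. A quantum algorithm for the Hamiltonian NAND tree. \emph{Theory of Computing}, 2008.
\bibitem[GBRSS12]{GBRSS12} A. Gretton, K. Borgwardt, M. Rasch, B. Sch\"olkopf, A. Smola. A kernel two-sample test. \emph{JMLR}, 2012.
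\bibitem[GK19]{GK19} S. Goel, A. Klivans. Learning neural networks with two nonlinear layers in polynomial time. \emph{COLT}, 2019.
\bibitem[GKKT17]{GKKT17} S. Goel, V. Kanade, A. Klivans, J. Thaler. Reliably learning the ReLU in polynomial time. \emph{COLT}, 2017.
\bibitem[GRS18]{GRS18} N. Golowich, A. Rakhlin, O. Shamir. Size-independent sample complexity of neural networks. \emph{COLT}, 2018.
\bibitem[HMV06]{HMV06} J. W. Helton, S. McCullough, V. Vinnikov. Noncommutative convexity arises from linear matrix inequalities. \emph{J. Funct. Anal.}, 2006.
\bibitem[KPSV26]{KPSV26} A. Klivans, S. Patel, K. Stavropoulos, A. Vasilyan. Equivalence of coarse and fine-grained models for learning with distribution shift. arXiv:2605.07005.
\bibitem[KSV24]{KSV24} A. Klivans, K. Stavropoulos, A. Vasilyan. Testable learning with distribution shift. \emph{COLT}, 2024.
\bibitem[KW25]{KW25} F. Koehler, B. Wu. Constructive approximation under Carleman's condition, with applications to smoothed analysis. arXiv:2512.04371.
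\bibitem[LT91]{LT91} M. Ledoux, M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem[NTS15]{NTS15} B. Neyshabur, R. Tomioka, N. Srebro. Norm-based capacity control in neural networks. \emph{COLT}, 2015.
\bibitem[SSS11]{SSS11} S. Shalev-Shwartz, O. Shamir, K. Sridharan. Learning kernel-based halfspaces with the 0-1 loss. \emph{SIAM J. Comput.}, 2011.
\bibitem[Sta26]{Sta26} K. Stavropoulos. Multiaccuracy as an error benchmark for learning with distribution shift. arXiv:2611.19701.
\bibitem[SWB26]{SWB26} Y. Sun, G. Wang, J. Blanchet. Optimal quantum speedups for repeatedly nested expectation estimation. Preprint, 2026.
\bibitem[SZB21]{SZB21} M. J. Song, I. Zadik, J. Bruna. On the cryptographic hardness of learning single periodic neurons. \emph{NeurIPS}, 2021.
\bibitem[ZLJ16]{ZLJ16} Y. Zhang, J. Lee, M. Jordan. $\ell_1$-regularized neural networks are improperly learnable in polynomial time. \emph{ICML}, 2016.
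\end{thebibliography}

\appendix

\section{Polynomial Approximations of Deep Lipschitz Networks}\label{app:approx}

We prove Theorem~\ref{thm:approx}. Fix the first-layer vectors $w_1,\dots,w_k$, and let $\Omega=\{x\in\R^d:Z(x)\le1\}$. Matrix norms are operator norms, and ${}^*$ denotes the conjugate transpose.

\subsection{Rational Approximation of Lipschitz Activations}

\begin{lemma}\label{lem:rational}
Let $\sigma$ be $1$-Lipschitz with $\sigma(0)=0$. Let $0<\eta\le1/2$ and $\tau=3\ln(2/\eta)$. There is a finite sum
\begin{equation}\label{eq:rational}
r(z)=\sum_ja_j\Bigl(\frac1{z-\zeta_j}+\frac1{\zeta_j}\Bigr),\qquad a_j,\zeta_j\in\mathbb C,\quad|\mathrm{Im}\,\zeta_j|\ge\eta,
\end{equation}
which is real on $\R$ and satisfies, for an absolute constant $C_1$,
\[
\sup_{z\in[-2,2]}|r(z)-\sigma(z)|\le C_1\eta\tau,\qquad\sup_{z\in\R}\sum_j\frac{|a_j|}{|z-\zeta_j|^2}\le\tau .
\]
\end{lemma}
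\begin{proof}
Keep $\sigma$ on $[-2,2]$, continue it linearly to the value $0$ at $\pm4$, and set it to $0$ beyond. It remains $1$-Lipschitz, and $|\sigma|\le2$. For $\zeta=s+iy$, define $\Phi(\zeta)=\sigma(s)\max\{0,1-|y|/2\}$. This function is Lipschitz and supported in $[-4,4]\times[-2,2]$. Its derivative $\bar\partial\Phi=\frac12(\partial_s+i\partial_y)\Phi$ has modulus at most $1$ almost everywhere. The Cauchy--Pompeiu formula, which extends to such functions by mollification, gives
\[
\sigma(z)=\frac1\pi\iint\frac{\bar\partial\Phi(\zeta)}{z-\zeta}\,ds\,dy\qquad(z\in[-2,2]).
\]
Removing the strip $|y|<\eta$ changes the integral by at most
\[
\frac1\pi\int_{-\eta}^\eta\int_{-6}^6\frac{ds\,dy}{\sqrt{s^2+y^2}}=O(\eta\tau).
\]
On the remaining region, for every real $z$,
\[
\frac1\pi\iint_{\eta\le|y|\le2}\frac{|\bar\partial\Phi(\zeta)|}{|z-\zeta|^2}\,ds\,dy\le\int_{\eta\le|y|\le2}\frac{dy}{|y|}=2\ln(2/\eta).
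\]
Partition this region of the support into small cells. Let $\zeta_j$ be a point of the $j$th cell, and let $a_j$ be the integral of $\bar\partial\Phi/\pi$ over that cell. If the cells are small enough, then $\sum_ja_j/(z-\zeta_j)$ is within $O(\eta\tau)$ of $\sigma$ on $[-2,2]$, and $\sum_j|a_j|/|z-\zeta_j|^2\le\tau$ on $\R$.

Taking the real part replaces each term by a conjugate pair of half the weight, which preserves both bounds. Subtracting the value at $0$ gives the form \eqref{eq:rational} and at most doubles the error.
\end{proof}

\subsection{Representing a Network by a Linear System}

\begin{definition}[Realization]
A \emph{realization} consists of a matrix $A\in\mathbb C^{N\times N}$, vectors $b,c\in\mathbb C^N$, and a diagonal matrix $X=X(x)$ each of whose diagonal entries is one of the forms $w_j\cdot x$. We require $I+AX$ to be invertible for $x\in\Omega$, and we write
\[
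G=(I+AX)^{-1},\qquad u=Gb,\qquad v^*=c^*(I+XA)^{-1}=c^*(I-XGA).
\]
The realization \emph{computes} the function $c^*Xu$, which equals $v^*Xb$. It has \emph{cost} $(\Gamma,\kappa)$ if, for all $x\in\Omega$,
\[
\|u\|^2\le\Gamma,\qquad\|v\|^2\le\Gamma,\qquad\|GA\|\le\kappa .
\]
\end{definition}

The form $w_j\cdot x$ has a realization of cost $(1,0)$, with $N=1$, $A=0$ and $b=c=1$. A direct sum of realizations computes the sum of their functions. Under direct sums the quantities $\|u\|^2$ and $\|v\|^2$ add, while $\|GA\|$ is the maximum over the blocks. So if each $g_j$ has a realization of cost $(\Gamma,\kappa)$, then so does any convex combination $\sum_ja_jg_j$: multiply $b$ and $c$ in block $j$ by $\sqrt{a_j}$.

The next lemma is the key step. The distance $\eta$ of the poles from the real line affects $\kappa$ only additively.

\begin{lemma}\label{lem:compose}
Suppose that $g:\Omega\to\R$ has a realization of cost $(\Gamma,\kappa)$, and let $r$ be as in Lemma~\ref{lem:rational}. Then $r\circ g$ has a realization of cost $(\tau\Gamma,\ \kappa+\Gamma/\eta)$.
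\end{lemma}
\begin{proof}
Consider one term of \eqref{eq:rational}, with coefficient $a\ne0$ and pole $\zeta$. Put $A'=A-\zeta^{-1}bc^*$, keeping $b$, $c$ and $X$. Then
\[
I+A'X=(I+AX)-\zeta^{-1}b\,(c^*X),\qquad I+XA'=(I+XA)-\zeta^{-1}(Xb)\,c^* .
\]
For both rank-one updates, the Sherman--Morrison denominator is $1-g/\zeta$. It is nonzero because $g$ is real. Hence
\[
G'=G+\frac{u\,c^*XG}{\zeta-g},\qquad u'=\frac\zeta{\zeta-g}\,u,\qquad v'^*=\frac\zeta{\zeta-g}\,v^* .
\]
It follows that
\[
G'A'=G'A-\zeta^{-1}u'c^*=GA+\frac{u\,c^*XGA-u\,c^*}{\zeta-g}=GA-\frac{u\,v^*}{\zeta-g}.
\]
Since $|\zeta-g|\ge\eta$, we get $\|G'A'\|\le\kappa+\Gamma/\eta$.

The new realization computes $\zeta g/(\zeta-g)$, and
\[
a\Bigl(\frac1{g-\zeta}+\frac1\zeta\Bigr)=-\frac a{\zeta^2}\cdot\frac{\zeta g}{\zeta-g}.
\]
Multiply $b$ and $c^*$ by scalars of modulus $\sqrt{|a|}/|\zeta|$ whose product is $-a/\zeta^2$. This does not affect $G'A'$. The result computes the chosen term of $r\circ g$, and its two vectors have squared norm at most $\Gamma|a|/|g(x)-\zeta|^2$ at each $x\in\Omega$.

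Now take the direct sum over all terms. At each $x\in\Omega$, the squared norms add up to at most $\Gamma\sum_j|a_j|/|g(x)-\zeta_j|^2\le\tau\Gamma$.
\end{proof}

\subsection{From Linear Systems to Polynomials}

\begin{lemma}\label{lem:solve}
Suppose that $g:\Omega\to\R$ has a realization of cost $(\Gamma,\kappa)$. For every integer $n\ge1$ there is a real polynomial $P$ of degree at most $2n$ with
\[
\sup_\Omega|g-P|\le2\Gamma e^{-n/(1+2\kappa)},\qquad|P(x)|\le\Gamma\bigl(6\max\{1,Z(x)\}\bigr)^{2n}\ \text{ on }\R^d,\qquad\|P\|_K\le6^{2n}\Gamma .
\]
\end{lemma}
\begin{proof}
Evaluating the realization at $x=0$ shows that $\|b\|^2,\|c\|^2\le\Gamma$.

\hd{Preconditioning.} Let $D=(I+AA^*)^{-1/2}$, so that $D$ and $DA$ have norm at most $1$. Set $Y=D(I+AX)=D+(DA)X$. Then $Yu=Db$. For $x\in\Omega$ we have $\|X\|\le1$, and so $\|Y\|\le2$. Moreover,
\[
Y^{-1}(Y^{-1})^*=G(I+AA^*)G^*=GG^*+(GA)(GA)^* .
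\]
Since $G=I-GAX$, we have $\|G\|\le1+\kappa$, and therefore $\|Y^{-1}\|\le1+2\kappa$. The spectrum of $Y^*Y$ thus lies in $[a,4]$, where $a=(1+2\kappa)^{-2}$.

\hd{Chebyshev iteration.} Let $T_n$ be the $n$th Chebyshev polynomial, and define
\[
\varphi(z)=T_n\Bigl(\frac{4+a-2z}{4-a}\Bigr)\Big/\,T_n\Bigl(\frac{4+a}{4-a}\Bigr),\qquad\pi(z)=\frac{1-\varphi(z)}z .
\]
Since $\varphi(0)=1$, the function $\pi$ is a polynomial of degree $n-1$. On $[a,4]$,
\[
|\varphi|\le2\Bigl(\frac{2-\sqrt a}{2+\sqrt a}\Bigr)^n\le2e^{-n\sqrt a}.
\]
The absolute values of the coefficients of $T_n$ sum to at most $3^n$. Those of the affine argument sum to at most $3$, and the denominator of $\varphi$ is at least $1$. So the corresponding sum for $\pi$ is at most $9^n$. Define
\[
P(x)=\mathrm{Re}\ \ c^*X\,\pi(Y^*Y)\,Y^*Db .
\]
Both $Y$ and $Y^*$ are affine in $x\in\R^d$, so $P$ is a polynomial of degree at most $2n$. On $\Omega$,
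\[
\pi(Y^*Y)Y^*Db=\pi(Y^*Y)Y^*Yu=u-\varphi(Y^*Y)u .
\]
Hence $|g-P|\le\|c\|\,\|\varphi(Y^*Y)\|\,\|u\|\le2\Gamma e^{-n\sqrt a}$.

\hd{Growth and kernel norm.} Expand every factor $Y=D+(DA)X$ and $Y^*=D+X(DA)^*$. This writes $P$ as the real part of a linear combination of words
\[
c^*V_0\,X\,V_1\,X\cdots X\,V_j\,b,\qquad j\le2n,
\]
in which each $V_i$ is a constant matrix of norm at most $1$. The absolute values of the coefficients sum to at most $9^n4^n=6^{2n}$. Each word has modulus at most $\Gamma Z(x)^j$, which gives the growth bound.

For the kernel norm, write $X=\sum_{i=1}^dx_iX_i$ with $X_i$ real and diagonal. The diagonal entries of $\sum_iX_i^2$ are squared norms of first-layer vectors. Hence $\sum_i\|X_i\xi\|^2\le\|\xi\|^2$ for every vector $\xi$. Applying this $j$ times, from left to right, gives
\[
\sum_{i_1,\dots,i_j}\bigl|c^*V_0X_{i_1}V_1\cdots X_{i_j}V_jb\bigr|^2\le\|c\|^2\|b\|^2\le\Gamma^2 .
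\]
So each word equals $\langle T,x^{\otimes j}\rangle$ for a tensor $T$ of Euclidean norm at most $\Gamma$. Taking real parts does not increase this norm, and the triangle inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:approx}}

Let $\eta=c_0\alpha/(t\log(t/\alpha))$ and $\tau=3\ln(2/\eta)$. Choose the absolute constant $c_0>0$ small enough that $\eta\le1/2$ and $tC_1\eta\tau\le\alpha/2$. Note that $2\le\tau=O(\log(t/\alpha))$.

Replace every activation in $g$ by its rational approximation from Lemma~\ref{lem:rational}. We claim that each subnetwork $g_0\in\N_i$ becomes a real function $\tilde g_0$ on $\Omega$ that satisfies $|\tilde g_0-g_0|\le(i-1)C_1\eta\tau$ and has a realization of cost
\[
\Bigl(\tau^{i-1},\ \ \frac1\eta\sum_{j=0}^{i-2}\tau^j\Bigr).
\]
This holds for $i=1$. If it holds for $g_0$, then $|\tilde g_0|\le2$ on $\Omega$, because $|g_0|\le1$ there. Therefore
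\[
|r(\tilde g_0)-\sigma(g_0)|\le|r(\tilde g_0)-\sigma(\tilde g_0)|+|\tilde g_0-g_0|\le iC_1\eta\tau .
\]
Lemma~\ref{lem:compose} gives the required cost for $r\circ\tilde g_0$. Convex combinations preserve both the error and the cost, so the claim follows.

At the output we obtain $\tilde g$ with $|\tilde g-g|\le\alpha/2$ on $\Omega$, and with $\Gamma=\tau^{t-1}$ and $\kappa\le2\tau^{t-2}/\eta$. Apply Lemma~\ref{lem:solve} to $\tilde g$ with $n=\lceil(1+2\kappa)\ln(4\Gamma/\alpha)\rceil$. The additional error is at most $\alpha/2$. Since $\ln(4\Gamma/\alpha)=O(t\log(t/\alpha))$, we have
\[
2n=O\Bigl(\frac{t^2\,\tau^{t-2}\log^2(t/\alpha)}\alpha\Bigr)\le\ell
\]
when $C$ is large enough. For such $C$ we also have $\Gamma\le2^\ell$, which gives parts 2 and 3. \qed

\section{Lower Bounds}\label{app:lower}

Let $\omega=2\sqrt n$ and $\beta=1/100$. In the Continuous LWE problem \cite{BRST21}, an algorithm receives independent pairs $(x,\phi)$ with $x\sim N(0,I_n)$. In the \emph{planted} case, $\phi=\omega\,\theta\cdot x+\xi\bmod1$, where $\theta$ is a random unit vector shared by all pairs and $\xi\sim N(0,\beta^2)$. In the \emph{null} case, $\phi$ is uniform and independent of $x$. Theorem~\ref{thm:lower} assumes that distinguishing the two cases with constant advantage takes time $2^{\Omega(n)}$.

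By \cite[Corollary 3.2]{BRST21}, a polynomial-time distinguisher would give a polynomial-time quantum algorithm for approximating worst-case lattice problems within $\tilde O(n)$. The reductions below take time polynomial in $n$ and in the time of the learner, which includes the time to evaluate its hypothesis. So the hardness of those lattice problems alone gives superpolynomial versions of both bounds.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{(a)} This is the periodic-neuron reduction of \cite{SZB21}, rescaled to the ball. Discard the pairs with $\|x\|>2\sqrt n$, which occur with probability at most $1/4$. Map each remaining pair to $\tilde x=x/(2\sqrt n)$ with label $y=\cos(2\pi\phi)$. Run the learner with this as both the training and the test distribution.

In the planted case, consider $f(\tilde x)=\cos(8\pi n\,\theta\cdot\tilde x)$. It is a single neuron with a $1$-Lipschitz activation and path norm $\Lambda=8\pi n$, and its loss is at most $2\pi\beta$. So with probability at least $0.8$, the learner accepts and outputs $h$ with loss at most $6\pi\beta+1/4<0.44$. In the null case, every hypothesis has loss at least $1/\sqrt2$. Clipping $h$ to $[-1,1]$ and evaluating it on $O(1)$ fresh examples distinguishes the two cases.

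\emph{(b)} Let $k=160n$ and $d=kn$. Split $x\in\R^d$ into blocks $x^{(1)},\dots,x^{(k)}\in\R^n$, and let
\[
f(x)=\frac1k\sum_{j=1}^k\cos\bigl(2\pi\omega\,\theta\cdot x^{(j)}\bigr).
\]
This is a one-hidden-layer network with the $1$-Lipschitz activation $\cos(2\pi\omega z)/(2\pi\omega)$. Its first layer has orthonormal rows. Its output weights have $\ell_2$ norm $2\pi\omega/\sqrt k\le1$, and its path norm is $\Lambda=2\pi\omega=\Theta(\sqrt n)$.

Give the learner standard Gaussian training points, all labeled $0$. Generate each block of each test point by drawing pairs $(x,\phi)$ and keeping $x$ with probability $(1+\cos2\pi\phi)/2$. In the null case the test marginal is standard Gaussian, so the learner accepts with probability at least $0.9$.

In the planted case, the density of each block relative to the Gaussian is proportional to
\[
1+e^{-2\pi^2\beta^2}\cos(2\pi\omega\,\theta\cdot x).
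\]
Hence $\E_{\D'_x}f=e^{-2\pi^2\beta^2}/2+o(1)\ge0.49$. Under the Gaussian, the $k$ summands of $f$ are independent with mean $o(1)$, so $\|f\|_\D=o(1)$.

Consider the two test distributions with this marginal and with labels $f(x)$ and $-f(x)$. The class contains $0$, $f$ and $-f$, so in both instances $\opt=0$ and $\lambda=o(1)$. The learner's input has the same distribution in both. No hypothesis has error $1/4+o(1)$ in both, since $\|f-(-f)\|_{\D'}\ge0.98$. By soundness, the learner accepts with probability at most $0.2$. Its decision therefore distinguishes the planted case from the null case, and its running time is $2^{\Omega(n)}=2^{\Omega(\Lambda^2)}$.
\end{proof}

\end{document}
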